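\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,microtype}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that subcubic triangle-free graphs are fractionally $14/5$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Dvo\v r\'ak, Sereni and Volec that the
fractional chromatic number of a subcubic triangle-free graph is at most $14/5$. The proof also
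yields their stronger version, in which vertices of smaller degree receive more colors.
\end{abstract}

\section{Introduction}

The Four-Color Theorem splits a planar graph into four independent sets, and so it provides one
that contains a quarter of the vertices. Fractional coloring, which goes back to Hilton, Rado and
Scott~\cite{HRS}, lies between statements of these two kinds. A graph is \emph{fractionally
$k$-colorable} if it has a random independent set that contains each vertex with probability at
least $1/k$, and the least such $k$ is its \emph{fractional chromatic number}. A fractionally
$k$-colorable graph on $n$ vertices has an independent set of size at least $n/k$, and one may ask
which bounds on the independence number can be explained in this way.

Heckman and Thomas~\cite{HT01,HT06} conjectured that two bounds for triangle-free \emph{subcubic}
graphs (graphs of maximum degree at most three) have such an explanation. Their first conjecture
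is now a theorem.

\begin{theorem}[Dvo\v r\'ak, Sereni and Volec~\cite{DSV}]\label{thm-main}
If $G$ is subcubic and triangle-free, then $G$ is fractionally $14/5$-colorable.
\end{theorem}

\begin{conjecture}[Heckman and Thomas~\cite{HT06}]\label{conj-planar}
If $G$ is subcubic, triangle-free and planar, then $G$ is fractionally $8/3$-colorable.
\end{conjecture}

This note contains a short proof of Theorem~\ref{thm-main}. The only result that it relies on is
Hall's marriage theorem.

\subsection{History of the problem and related results}

Staton~\cite{Sta} proved that a subcubic triangle-free graph on $n$ vertices has an independent
set of size at least $5n/14$. An example of Fajtlowicz~\cite{Faj} shows that this bound, and hence
Theorem~\ref{thm-main}, is tight. Shorter proofs of Staton's theorem were given by
Jones~\cite{Jon} and by Heckman and Thomas~\cite{HT01}. For the fractional chromatic number,
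Theorem~\ref{thm-main} was preceded by the bounds $3-3/64$ of Hatami and Zhu~\cite{HZ}, $3-3/43$
of Lu and Peng~\cite{LP}, $32/11$ of Ferguson, Kaiser and Kr\'al'~\cite{FKK}, and $43/15$ of
Liu~\cite{Liu}. More recently, Dvo\v r\'ak, Lidick\'y and Postle~\cite{DLP} obtained the bound
$11/4$ for all connected subcubic triangle-free graphs but two. Their argument is computer-assisted
and involves $176$ critical graphs. We know of no proof of Theorem~\ref{thm-main} other than those
in~\cite{DSV} and~\cite{DLP}.

The proof in~\cite{DSV} ends by averaging over all ways to select a vertex and delete its
neighbors. This idea goes back to Shearer~\cite{She}; see~\cite{MS} for its use in fractional
coloring of graphs of large degree. In~\cite{DSV} the averaging is applied to cubic graphs of
girth at least five, and most of the work goes into showing that a minimal counterexample is such
a graph.

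Our main observation is that the averaging can be adapted to vertices of degree two, as long as
no two of them lie on a common $5$-cycle. Thus only $4$-cycles and certain $5$-cycles have to be
excluded beforehand. We do this by arguments that work whatever the degrees of the neighbors of
the cycle are, twice by taking the average of two symmetric colorings. As a result, we can
dispense with the reduction to cubic graphs, the general analysis of $2$-edge-cuts, the explicit
colorings of sporadic small graphs, linear programming duality, and the list-coloring theorem of
Tuza and Voigt~\cite{TV}, all of which are used in~\cite{DSV}.

Several ingredients come from earlier work. The form of the induction hypothesis, with its two
exceptional graphs, is that of~\cite{DSV}, where it was adapted from~\cite{HT01}.
Proposition~\ref{prop-path}, the recoloring in Lemma~\ref{lemma-nonadj}, and the choice of the
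vertices to delete in Lemmas~\ref{lemma-c4} and~\ref{lemma-adj} also come from~\cite{DSV}.
Averaging colorings directly, rather than passing to the dual linear program, is done
in~\cite{DLP}.

\section{Preliminaries}

Our palette is the interval $[0,14)$. A \emph{set of colors} is a finite union of subintervals
$[p,q)$ with rational ends, and its \emph{size} $\abs{\cdot}$ is its total length. The phrase
``$k$ colors'' always means a set of size $k$. A \emph{coloring} $\vf$ of a graph assigns a set of
colors to each vertex so that adjacent vertices get disjoint sets. A \emph{demand function} $h$
assigns a rational number in $[0,14]$ to each vertex, and $\vf$ is an \emph{$h$-coloring} if
$\abs{\vf(v)}=h(v)$ for every vertex $v$. Since colors can be discarded, it is enough to achieve
$\abs{\vf(v)}\ge h(v)$. If every vertex has five colors, then a uniformly random point of the
palette determines an independent set that contains each vertex with probability $5/14$.

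We use three standard tools. For the first two, cut the palette into equal intervals so short
that all the sets and sizes involved are made up of whole intervals.
\begin{itemize}
\item \emph{Permuting.} By permuting the short intervals, a pair of sets $(X,Y)$ can be moved to
any other pair with the same values of $\abs{X}$, $\abs{Y}$ and $\abs{X\cap Y}$.
\item \emph{Hall's theorem.} Sets of colors $L_1,\dots,L_m$ have pairwise disjoint subsets of
rational sizes $r_1,\dots,r_m\ge0$ if and only if $\abs{\bigcup_{i\in I}L_i}\ge\sum_{i\in I}r_i$
for every $I\subseteq\{1,\dots,m\}$.
\item \emph{Averaging.} The \emph{average} of $m$ colorings of a graph is obtained by shrinking
each of them by a factor of $m$ and placing the results side by side in the palette. The size of
the set of a vertex, or of the intersection of the sets of several vertices, is then the mean of
the $m$ corresponding sizes.
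\end{itemize}

\begin{proposition}\label{prop-path}
Let the ends $x$ and $y$ of a path have five colors each. If the path has length two, then its
inner vertex can be given six colors if and only if $x$ and $y$ share at least two colors. If it
has length three, then its inner vertices can be given six colors each if and only if $x$ and $y$
share at most two colors.
\end{proposition}
\begin{proof}
Suppose that $x$ and $y$ share $k$ colors. In the first case, $4+k$ colors are available at the
inner vertex. In the second, nine colors are available at each inner vertex and $14-k$ are
available in total, so Hall's theorem applies exactly when $k\le2$.
\end{proof}

Let $K_4'$ be the graph formed by a $4$-cycle $u_1u_2u_3u_4$ and two paths $u_1a_1a_3u_3$ and
$u_2a_2a_4u_4$. As in~\cite{DSV}, we call $C_5$ and $K_4'$ \emph{dangerous}, and their vertices of
degree two \emph{special}. By a \emph{block} we mean a maximal $2$-connected subgraph. The blocks
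of a subcubic graph are induced and vertex-disjoint, and every edge outside them is a bridge. A
demand function $h$ for a subcubic graph $G$ is \emph{admissible} if it satisfies the following
conditions.
\begin{enumerate}[label=(A\arabic*)]
\item $h(u)+h(v)\le14$ for every bridge $uv$.
\item $h(v)\le 8-\deg_H(v)$ for every vertex $v$ of every block $H$, except that one special
vertex in each dangerous block may have demand up to $7$.
\item In every dangerous block, the sum of $6-h(v)$ over the special vertices $v$ is at least $2$.
\end{enumerate}
In particular, $h$ is admissible whenever
\begin{equation}\tag{$*$}\label{eq-star}
\parbox{0.8\textwidth}{$h(v)\le 8-\deg_G(v)$ for every vertex $v$, and every dangerous block has
two special vertices of demand at most $5$.}
\end{equation}

\begin{lemma}\label{lemma-dang}
A dangerous graph has an $h$-coloring for every admissible $h$. If $h$ equals $5$ on two
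non-adjacent special vertices and $8-\deg$ elsewhere, then the coloring can be chosen so that
these two vertices share exactly two colors.
\end{lemma}
\begin{proof}
By raising demands, we may assume that the vertices of degree three have demand $5$ and that
equality holds in (A3).

For $C_5$, the demands add up to $28$. Regard the palette as a circle and assign consecutive arcs
of the required lengths, going around exactly twice. No arc is longer than $7$, so consecutive
arcs are disjoint. The second claim follows from Proposition~\ref{prop-path}, since the two
vertices are joined by paths of lengths two and three.

For $K_4'$, the sums $h(a_1)+h(a_3)$ and $h(a_2)+h(a_4)$ add up to $22$ and are at most $13$, so
both are at least $9$. Partition the palette into sets $P$ and $Q$ with
\[\abs{P}=h(a_1)+h(a_3)-4\qquad\text{and}\qquad\abs{Q}=h(a_2)+h(a_4)-4.\]
As $5\le\abs{P}\le9$, we can give $a_1$ and $a_3$ disjoint subsets of $P$ of size $\abs{P}-5$. For
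$i\in\{1,3\}$, give $u_i$ the five colors of $P$ not used on $a_i$. The vertices $a_1$ and $a_3$
still need $9-h(a_3)$ and $9-h(a_1)$ colors, which makes $\abs{Q}$ in total, so we split $Q$
between them arbitrarily. Color $u_2$, $u_4$, $a_2$ and $a_4$ in the same way, with $P$ and $Q$
exchanged.

For the second claim, we may assume that the two vertices are $a_1$ and $a_2$. Then
$\abs{P}=\abs{Q}=7$. We split $P$ so that the three colors it contributes to $a_2$ include the two
colors of $a_1$ in $P$, and we split $Q$ so that the three colors it contributes to $a_1$ avoid
the two colors of $a_2$ in $Q$.
\end{proof}

\section{The proof}

We prove the following statement by induction.

\begin{theorem}\label{thm-gen}
A subcubic triangle-free graph has an $h$-coloring for every admissible demand function $h$.
\end{theorem}

The constant function $5$ satisfies~\eqref{eq-star}, so Theorem~\ref{thm-main} follows. So does
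the stronger result~\cite[Theorem~3.2]{DSV}. There the demands, in our scaling, are $8-\deg$
lowered by one on a set $B$ (a \emph{nail}) such that every dangerous induced subgraph has two
special vertices that lie in $B$ or have degree three in the whole graph. These demands also
satisfy~\eqref{eq-star}.

For the rest of this section, let $G$, with demand function $h$, be a counterexample to
Theorem~\ref{thm-gen} with as few vertices as possible. Clearly, $G$ is connected and has more
than one vertex. It has no bridge, since otherwise we could color the two sides separately and
use (A1) to permute the colors on one of them. Being subcubic, $G$ is therefore $2$-connected,
and by Lemma~\ref{lemma-dang} it is not dangerous. It follows from (A2) that $G$ has no
$f$-coloring, where
\[f(v)=8-\deg_G(v)\in\{5,6\}.\]
From now on, degrees are taken in $G$ unless we say otherwise.

Let $H$ be a dangerous induced subgraph of $G$. A special vertex of $H$ is \emph{safe} if it has
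degree three. The safe vertices correspond to the edges leaving $H$, so there are at least two of
them. Hence~\eqref{eq-star} and the minimality of $G$ give the following.

\begin{lemma}\label{lemma-del}
Let $X\subseteq V(G)$ be non-empty, and let $S$ be a set of vertices of $G-X$, each having a
neighbor in $X$. If every dangerous block of $G-X$ has two safe vertices outside $S$, then $G-X$
has a coloring that meets the demands $f+1$ on $S$ and $f$ elsewhere. In particular, $G-X$ always
has an $f$-coloring.\qed
\end{lemma}

\begin{lemma}\label{lemma-3safe}
Every dangerous induced subgraph $H$ of $G$ has at least three safe vertices.
\end{lemma}
\begin{proof}
Suppose that $x$ and $y$ are the only safe vertices of $H$. If they are adjacent, take
$f$-colorings of $H$ and of $G-(V(H)\setminus\{x,y\})$, and permute one of them so that they agree
on $x$ and $y$. Otherwise, take an $f$-coloring of $G-V(H)$. At least two colors are available at
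both $x$ and $y$. Give two such colors to both vertices. At least six further colors are
available at each of them, so we can complete their sets to size five with no further overlap. By
Lemma~\ref{lemma-dang} and a permutation, the coloring extends to $H$. In both cases we obtain an
$f$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-c4}
Every $4$-cycle of $G$ has two opposite vertices that are joined by a path of length three whose
inner vertices have degree two.
\end{lemma}
\begin{proof}
Suppose that $C=u_1u_2u_3u_4$ has no such vertices, and let $G'=G-V(C)$. For $z\in V(G')$, let
$\eps(z)=1$ if $z$ has a neighbor in $\{u_1,u_3\}$, let $\eps(z)=-1$ if it has a neighbor in
$\{u_2,u_4\}$, and let $\eps(z)=0$ otherwise. This is well defined since $G$ is triangle-free.
Consider the two demand functions
\[h_\pm(z)=f(z)\pm\eps(z)\bigl(f(z)-4\bigr).\]
A vertex with a neighbor on $C$ has demand $4$ in one of them. In the other, its demand is $6$ if
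it has degree three and $8$ if it has degree two.

Both functions satisfy (A1), because two adjacent vertices of demand $8$ would form the path that
we assumed not to exist. Both satisfy (A2), because a vertex of a block of $G'$ that has a
neighbor on $C$ has degree three in $G$ and two in the block. To check (A3), let $H$ be a
dangerous block of $G'$ with $k$ safe vertices, and let $\sigma=\sum_{z\in V(H)}\eps(z)$. The two
sums in (A3) are $k-\sigma$ and $k+\sigma$. As $\abs{\sigma}\le2$ and $k\ge3$, both are at least
$2$ unless $k=3$ and $\abs{\sigma}=2$. In that case $H$ has a special vertex $s$ that is not safe,
and we redefine $\eps(s)=-\sigma/4$. The two demands of $s$ become $5$ and $7$, and the two sums
become $2$ and $4$. Since both edges at $s$ lie in $H$, conditions (A1) and (A2) still hold.

Thus $G'$ has an $h_+$-coloring and an $h_-$-coloring. In the first, give $u_1$ and $u_3$ no
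colors, and give $u_2$ and $u_4$ all available colors. Each of $u_2$ and $u_4$ gets $10$ colors if
it has degree three and $14$ if it has degree two. Extend the second coloring in the same way,
with the two pairs exchanged. The average of the two colorings meets the demands $f$ on all of
$G$, a contradiction.
\end{proof}

By Lemma~\ref{lemma-c4}, an induced $K_4'$ in $G$ would have at most two safe vertices, contrary
to Lemma~\ref{lemma-3safe}. So every dangerous induced subgraph of $G$ is a $5$-cycle.

\begin{lemma}\label{lemma-nonadj}
No $5$-cycle of $G$ contains two non-adjacent vertices of degree two.
\end{lemma}
\begin{proof}
Suppose that $xpyzq$ is a $5$-cycle in which $p$ and $q$ have degree two. By
Lemma~\ref{lemma-3safe}, each of $x$, $y$ and $z$ has a neighbor outside the cycle. Take an
$f$-coloring of $G-\{x,p,q\}$, and let $A$, $B$ and $C$ be the sets of these three neighbors, in
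this order. Each has size at most six, and $\abs{B\cap C}\le4$ because the ten colors of $y$ and
$z$ avoid $B\cap C$. Now uncolor $y$ and $z$.

By Hall's theorem, there are disjoint sets $Y$ and $Z$ of size two that avoid $A\cup B$ and
$A\cup C$, respectively: each has at least two colors available, and together they have at least
$14-6-4=4$. Outside $Y\cup Z$ there are likewise disjoint sets $Y'$ and $Z'$ of size three that
avoid $B$ and $C$, respectively: each has at least four colors available, and together they have
at least $10-4=6$. Color $y$ with $Y\cup Y'$, color $z$ with $Z\cup Z'$, and give $x$ five colors
that include $Y\cup Z$ and avoid $A$. By Proposition~\ref{prop-path}, this extends to an
$f$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-adj}
No $5$-cycle of $G$ contains two adjacent vertices of degree two.
\end{lemma}
\begin{proof}
Suppose that $H=xstyz$ is a $5$-cycle in which $s$ and $t$ have degree two. By
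Lemma~\ref{lemma-3safe}, the vertices $x$, $y$ and $z$ have neighbors $a$, $b$ and $c$ outside
$H$, respectively, where $c\notin\{a,b\}$ but possibly $a=b$. In any coloring, we write $A$, $B$
and $C$ for the sets of $a$, $b$ and $c$. It suffices to find an $f$-coloring of $G-V(H)$ with
\begin{equation}\label{eq-good}
\abs{A\cap C}\le4,\qquad\abs{B\cap C}\le4,\qquad\abs{A\cap B\cap C}\le1.
\end{equation}
Indeed, given such a coloring, assign two colors outside $A\cup B$ to both $x$ and $y$. Among the
other twelve colors we need disjoint sets of sizes $3$, $3$ and $5$ for $x$, $y$ and $z$. At least
six of the twelve are available at each of these vertices. By~\eqref{eq-good}, at least eight are
available in total at $x$ and $z$, at least eight at $y$ and $z$, and at least eleven at all
three. So the sets exist by Hall's theorem, and Proposition~\ref{prop-path} completes an
$f$-coloring of $G$, which is a contradiction.

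Suppose first that Lemma~\ref{lemma-del} applies both to $X=\{s,t,y\}$, $S=\{x,z,b\}$ and to the
mirror image $X=\{s,t,x\}$, $S=\{y,z,a\}$. In the first coloring, the twelve colors of $x$ and $z$
avoid $A\cap C$, so $\abs{A\cap C}\le2$. The vertex $b$ has one color to spare. We discard one of
its colors, taking as much of it as possible from $A\cap B\cap C$. This gives an $f$-coloring of
$G-V(H)$ in which the three sizes in~\eqref{eq-good} are at most $2$, $6$ and $1$. The second
coloring similarly gives one in which they are at most $6$, $2$ and $1$. The average of the two
satisfies~\eqref{eq-good}.

By symmetry, we may now assume that $G-\{s,t,y\}$ contains a $5$-cycle $H'$ with at most one safe
vertex outside $\{x,z,b\}$. By Lemma~\ref{lemma-3safe}, this cycle contains $x$ or $z$, and hence
$H'=axzcd$ for some vertex $d$. Let $W=V(H)\cup\{a,d,c\}$.

If $b\in\{a,d\}$, then at most one edge leaves $W$. As $G$ is $2$-connected, none does, and $b$ is
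the only vertex of degree three among $a$, $d$ and $c$. Then $b=d$ contradicts
Lemma~\ref{lemma-nonadj}, while $b=a$ means that $G$ is $K_4'$. Therefore $b\notin W$.

By Lemma~\ref{lemma-3safe}, exactly one of $a$, $d$ and $c$ has degree three, and by
Lemma~\ref{lemma-nonadj} it is not $d$. Call this vertex $e$, and let $e'$ be its neighbor outside
$W$. Take an $f$-coloring of $G-W$ and a set $T$ of two colors used neither on $b$ nor on $e'$.
Give $e$ five colors that include $T$ and are not used on $e'$, and give $d$ six other colors. The
remaining vertex of $\{a,c\}$ gets the three colors used on neither $e$ nor $d$, together with
three colors of $e$ that include $T$. Now $\abs{A\cap C}=3$ and $T\subseteq(A\cap C)\setminus B$,
which implies~\eqref{eq-good}.
\end{proof}

The path in Lemma~\ref{lemma-c4} would lie on a $5$-cycle, contrary to Lemma~\ref{lemma-adj}.
Thus we have proved the following.

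\begin{corollary}\label{cor-struct}
The graph $G$ has girth at least five, and each of its $5$-cycles contains at most one vertex of
degree two.\qed
\end{corollary}

This is all the structure that the final averaging needs.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
We construct a coloring $\vf_v$ of $G$ for each vertex $v$, and show that the average of these
colorings meets the demands $f$.

Fix $v$. Among the vertices at distance two from $v$, let $L$ consist of those of degree two and
$S$ of those of degree three. By Corollary~\ref{cor-struct}, the set $L\cup\{v\}$ is independent.
Let $G_v$ be obtained from $G$ by deleting $v$, its neighbors and $L$. Since $G$ has girth at
least five, each neighbor of $v$ has at most one neighbor on a given $5$-cycle of $G_v$. Such a
cycle therefore contains at most three vertices of $S$. Call it \emph{bad for $v$} if it contains
three vertices of $S$ and a vertex of degree two.

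On $G_v$, take the demands $f$, raised to $6$ on $S$ and lowered to $5$ at the vertex of degree
two of each bad cycle. By Corollary~\ref{cor-struct}, every $5$-cycle of $G_v$ has two vertices of
demand $5$. So~\eqref{eq-star} holds, and $G_v$ has a coloring with these demands. We extend it to
$\vf_v$ in two steps.
\begin{enumerate}
\item If $v$ has degree two, then each neighbor of $v$ of degree three gets one color. This is
possible because its colored neighbors use at most twelve. In all other cases, the neighbors of
$v$ get no colors.
\item Each vertex of $L\cup\{v\}$ gets all the colors not used on its neighbors.
\end{enumerate}

Now fix a vertex $z$, and call $\abs{\vf_v(z)}-f(z)$ the \emph{contribution} of $v$. We must show
that the contributions have a non-negative sum.

Suppose that $z$ has degree three, and that $j$ of its neighbors have degree two. Then $z$
contributes $9$, its neighbors together contribute $j-15$, each of the $6-j$ vertices at distance
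two contributes $1$, and all other vertices contribute $0$. The sum is $0$.

Suppose now that $z$ has degree two, and that $j$ of its neighbors have degree three. Then $z$
contributes at least $8-j$ and each of its neighbors contributes $-6$. It remains to show that the
other vertices contribute at least $4+j$ in total.

A vertex $v$ at distance at least three contributes $-1$ if $z$ lies on a cycle that is bad for
$v$, and $0$ otherwise. By Corollary~\ref{cor-struct}, the former can only happen if $j=2$, and we
claim that it happens for at most two vertices $v$. The $5$-cycles through $z$ correspond to the
edges between two pairs of vertices at distance two from $z$. These edges form a matching since
$G$ has no $4$-cycle, so there are at most two such cycles. Each of them has four neighbors
outside it, and if it is bad for $v$, then $v$ is adjacent to three of these. Two such vertices
$v$ would lie on a common $4$-cycle, so each cycle is bad for at most one vertex. This proves the
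claim.

Finally, let $v$ be at distance two from $z$. Let $x$ be their common neighbor and $y$ the other
neighbor of $z$. The contribution of $v$ is at least
\[8-\abs{\vf_v(x)}-\abs{\vf_v(y)}.\]
Here $\abs{\vf_v(x)}\le1$, and $\vf_v(x)=\varnothing$ if $x$ has degree two. Moreover,
$\abs{\vf_v(y)}\le f(y)$ unless $y$ is also at distance two from $v$. In this exceptional case,
$v$, $x$, $z$ and $y$ lie on a $5$-cycle, so $v$, $x$ and $y$ have degree three, and we have
$j=2$, $\vf_v(x)=\varnothing$ and $\abs{\vf_v(y)}=6$. This leaves three possibilities.
\begin{itemize}
\item If $j=0$, there are two vertices $v$, each contributing at least $8-0-6=2$. The total is at
least $4$.
\item If $j=1$, two vertices $v$ contribute at least $8-1-6=1$ each, and the third contributes at
least $8-0-5=3$. The total is at least $5$.
\item If $j=2$, there are four vertices $v$, each contributing at least $8-1-5=2$ or, in the
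exceptional case, $8-0-6=2$. After subtracting at most $2$ for the bad cycles, the total is at
least $6$.
\end{itemize}
In each case the total is at least $4+j$, as required. Hence $G$ has an $f$-coloring, and this
contradiction completes the proof.
\end{proof}

\section{Conclusion}

Each step of the proof builds a coloring explicitly from colorings of proper induced subgraphs,
so the argument is a recursive construction. It is not an efficient one, since the last step makes
one recursive call for each vertex and multiplies the denominators by the number of vertices. In
particular, it does not settle the two questions raised in~\cite{DSV}.

\begin{problem}[\cite{DSV}]
Can the coloring in Theorem~\ref{thm-main} be computed in polynomial time?
\end{problem}

\begin{problem}[\cite{DSV}]
Can it always be chosen so that each vertex gets $5t$ out of $14t$ indivisible colors, for an
absolute constant $t$?
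\end{problem}

The first part of the proof in~\cite{DLP} is also spent on eliminating vertices of degree two. It
would be interesting to know whether keeping them in the final average shortens that proof as
well, or helps with Conjecture~\ref{conj-planar}.

\end{document}
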